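\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}^n}
\newcommand{\I}{\mathbf{i}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Res}[1]{\underset{#1}{\mathbf{Res}}\,}
\newcommand{\rp}{\overset{+}{\longrightarrow}}
\newcommand{\lp}{\overset{+}{\longleftarrow}}
\newcommand{\lm}{\overset{-}{\longleftarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
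\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A nested contour proof of the moment formula for half-line open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraquand and Corwin expressed the joint $q$-moments of the integrated current in half-line open ASEP as a sum of integrals indexed by diagrams. We give a short proof of their formula. We show that the moments equal a single integral over small circles nested around $0$ and $1$, for every positive boundary density. Enlarging the contours one at a time then produces the sum over diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Many exact results on the asymmetric simple exclusion process (ASEP) come from the coordinate Bethe ansatz. On $\Z$ it gives the transition probabilities \cite{SchExact,TW08}. Combined with Markov duality \cite{SchDual}, it also gives contour integrals for the $q$-moments of the current \cite{IS,BCS}. On the half-line, transition probabilities are known for a closed boundary \cite{TW13} and for a boundary that only injects particles \cite{GGMW,GMRW,GGGMW}. The current through an open boundary was studied in \cite{BBCW,He}.

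For the current at arbitrary sites, Barraquand and Corwin \cite{BC} found a duality that holds under Liggett's condition \cite{Lig} on the boundary rates. Their main theorem solves the resulting ODEs by a sum, over partitions and diagrams, of integrals of multiple residues. The proof checks the ODEs on this sum. The two-body condition requires four cases and three involutions on diagrams, the boundary condition requires another involution, and the initial condition requires a bijection between families of residues. We know of no other proof.

In this paper we check the ODEs before any residue is taken. Theorem \ref{thm:nested} writes the $q$-moments as one $n$-fold integral, with the same integrand as in \cite{BC}. The two-body condition then follows from an antisymmetry in two variables, the boundary condition from an antisymmetry in one variable, and the initial condition from a residue at $0$. The theorem of Barraquand and Corwin, stated below as Theorem \ref{thm:BC}, follows by one induction. When the $m$th contour is enlarged, the number $m$ either starts a new line of a diagram or is attached to an end of an existing line. Both steps rest on the factorization \eqref{eq:factor} of the two-body term, and no diagram has to be paired with another.

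The argument gives two further facts. The nested formula holds for all boundary densities $\rho\in(0,1]$, whereas the formula of \cite{BC} requires $\rho>1/(1+\sqrt q)$. Also, for $n\geq4$ some terms in the sum over diagrams have poles on the contours, and we prove that these poles cancel (Remark \ref{rem:poles} and Lemma \ref{lem:regular}).

The paper is self-contained. Sections \ref{sec:duality} and \ref{sec:ODE} reprove the duality and the ODEs of \cite{BC}, and Section \ref{sec:earlier} describes the other ideas that we borrow. Statement numbers from \cite{BC} refer to its arXiv version.

\section{Exact formulas for the integrated currents}

We first fix the model and the notation.

\begin{definition}
Let $\p>\q>0$, $q=\q/\p$ and $\rho\in(0,1]$. The \emph{half-line open ASEP} is the following Markov process on configurations $\eta\in\{0,1\}^{\Z_{>0}}$ with finitely many particles. Each particle jumps one step right at rate $\p$ and one step left at rate $\q$, provided the target is an empty site of $\Z_{>0}$. Site $1$ is filled at rate $\alpha=\p\rho$ when it is empty, and emptied at rate $\gamma=\q(1-\rho)$ when it is occupied. We write $\mathscr L$ for the generator, and $\EE$ for the expectation when the process starts from the empty configuration.
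\end{definition}

This parametrization of the boundary rates is Liggett's condition $\alpha/\p+\gamma/\q=1$. Let $\W=\{\vec x\in\Z^n:1\leq x_1<\dots<x_n\}$, and let $\vec x_i^{\pm}$ be the vector $\vec x$ with $x_i$ replaced by $x_i\pm1$. The integrated current and the observables of interest are
\[
N_x(\eta)=\sum_{y\geq x}\eta_y,\qquad Q_x(\eta)=q^{N_x(\eta)},\qquad H(\eta,\vec x)=\prod_{i=1}^nQ_{x_i}(\eta).
\]

\subsection{Duality under Liggett's condition}\label{sec:duality}

For $h:\W\to\C$, set
\[
\mathscr Dh(\vec x)=\sum_{i:\,\vec x_i^-\in\W}\p\big(h(\vec x_i^-)-h(\vec x)\big)
+\sum_{i:\,\vec x_i^+\in\W}\q\big(h(\vec x_i^+)-h(\vec x)\big)
-\mathbf 1_{x_1=1}(\p-\q)\rho\,h(\vec x).
\]

\begin{lemma}[{\cite[Theorem 2.4]{BC}}]\label{lem:duality}
For every $\eta$ and every $\vec x\in\W$, we have $\mathscr LH(\eta,\vec x)=\mathscr DH(\eta,\vec x)$.
\end{lemma}

\begin{proof}
Put $\eta_0=\rho$. Each transition changes exactly one of the $N_x$. For every $x\geq1$, $N_x$ increases by one at rate $\p\eta_{x-1}(1-\eta_x)$ and decreases by one at rate $\q\eta_x(1-\eta_{x-1})$. Since the $x_i$ are distinct and $\q(q^{-1}-1)=\p(1-q)=\p-\q$,
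\[
\mathscr LH=(\p-\q)\sum_{i=1}^n(\eta_{x_i}-\eta_{x_i-1})\,H.
\]
When $x_{i+1}=x_i+1$, the terms $\eta_{x_i}$ and $-\eta_{x_{i+1}-1}$ cancel. The remaining terms are those of $\mathscr DH$. Indeed, $\eta_0$ gives the last term of $\mathscr DH$, and for $x\geq1$,
\[
(\p-\q)\eta_xQ_x=\q(Q_{x+1}-Q_x),\qquad -(\p-\q)\eta_xQ_{x+1}=\p(Q_x-Q_{x+1}).\qedhere
\]
\end{proof}

\subsection{A system of ODEs}\label{sec:ODE}

As usual in the Bethe ansatz, we replace $\mathscr D$ by the free generator
\[
\Delta h(\vec x)=\sum_{i=1}^n\big(\p h(\vec x_i^-)+\q h(\vec x_i^+)-(\p+\q)h(\vec x)\big)
\]
together with boundary conditions. The following is a version of \cite[Proposition 2.12]{BC}.

\begin{proposition}\label{prop:ODE}
Let $u:\R_{\geq0}\times\Z^n\to\C$ be continuously differentiable in $t$. Assume that for all $t\geq0$ and $\vec x\in\W$:
\begin{enumerate}
\item $\frac{d}{dt}u(t;\vec x)=\Delta u(t;\vec x)$;
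\item if $x_{i+1}=x_i+1$, then $\p u(t;\vec x_{i+1}^-)+\q u(t;\vec x_i^+)=(\p+\q)u(t;\vec x)$;
\item if $x_1=1$, then $u(t;\vec x_1^-)=(1-\rho+\rho q)u(t;\vec x)$;
\item for every $T$ there is $M\geq1$ such that $|u(t;\vec x)|\leq M^{x_1+\dots+x_n}$ on $[0,T]\times\W$;
\item $u(0;\vec x)=1$.
\end{enumerate}
Then $u(t;\vec x)=\EE[H(\eta(t),\vec x)]$ for all $t\geq0$ and $\vec x\in\W$.
\end{proposition}

\begin{proof}
Conditions (2) and (3) give $\Delta u=\mathscr Du$ on $\W$, so $u(t)=1+\int_0^t\mathscr Du(s)\,ds$. The process does not explode, because the number of particles is dominated by a Poisson process. The functions $H$ and $\mathscr LH$ are bounded. By Dynkin's formula and Lemma \ref{lem:duality}, $\EE[H(\eta(t),\cdot)]$ therefore solves the same integral equation. The difference $h$ of the two solutions satisfies $h(t)=\int_0^t\mathscr Dh(s)\,ds$. For the norm $\|h\|=\sup_{\vec x\in\W}M^{-x_1-\dots-x_n}|h(\vec x)|$, the operator $\mathscr D$ is bounded, and $\|h(t)\|\leq2$ on $[0,T]$. Iterating gives $\|h(t)\|\leq2(t\|\mathscr D\|)^k/k!$ for every $k$, so $h=0$.
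\end{proof}

\subsection{Exact integral formulas}

Define
\[
\xi(z)=\frac{1-z}{1-qz},\qquad
\mathcal E(z)=\frac{\p}{\xi(z)}+\q\xi(z)-\p-\q=(\p-\q)\Big(\frac1{1-z}-\frac1{1-qz}\Big),
\]
\[
F_x(z)=\frac{1-qz^2}{1-z}\,\frac{\rho}{\rho+(1-\rho)z}\,\xi(z)^xe^{t\mathcal E(z)},\qquad
K(w,z)=q\,\frac{w-z}{qw-z}\,\frac{1-qwz}{1-wz}.
\]
With $f_x(z)=F_x(z)/z$, the integrand of \cite{BC} is
\begin{equation}\label{eq:phi}
\phi_{\vec x}(\vec z)=\prod_{1\leq i<j\leq n}K(z_i,z_j)\prod_{j=1}^nf_{x_j}(z_j).
\end{equation}
The only possible singularities of $f_x$ in $\C$ are $0$, $1$, $1/q$ and $-\rho/(1-\rho)$, the last being absent when $\rho=1$. All circles are positively oriented, and $\mathcal C$ denotes the circle $|z|=q^{-1/2}$.

\subsubsection{Comparison with earlier work}\label{sec:earlier}

The method of verifying a nested contour integral against ODEs of this type is that of \cite{BCS}. Half-space versions appear in \cite{BBuC} for the delta Bose gas and in \cite{BBC} for the six-vertex model. According to \cite[Section 2.5.1]{BC}, the method fails for half-line open ASEP. We show that it succeeds if the contours are nested around the essential singularity at $1$ as well as around $0$.

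Contours nested around $1$, with the same two-body term, were used in \cite[Theorem 6.4]{GGMW} and \cite[Theorem 2.2]{GMRW} for transition probabilities when $\gamma=0$. These are the closest formulas that we know. We take two observations from the proof in \cite{BC}: the product $F_x(z)F_x(1/z)$ is regular at $z=1$, and the boundary condition comes from the reflection $z\mapsto1/(qz)$. The diagrams originate in \cite[Section 7.3]{BBuC}, and the telescoping of two-body terms along strings of residues is familiar from the full-space theory \cite{BCPS}.

\subsubsection{Nested contours}

Let $\Gamma(\tau)$ be the union of the circles $|z|=\tau$ and $|z-1|=\tau$, and set $\Gamma_j=\Gamma(\eps^j)$. We fix $\eps\in(0,1/2)$, depending only on $n,q,\rho$, so small that the following hold.
\begin{itemize}
\item[(a)] The closed discs bounded by $\Gamma(2\eps)$ lie inside $\mathcal C$. They avoid the point $-\rho/(1-\rho)$ and the annulus $q^n\leq|z|\leq q^{1/4}$.
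\item[(b)] For $y\in\Gamma_i$, the poles $qy$ and $1/y$ of $K(y,\cdot)$ lie outside $\Gamma(2\eps^{i+1})$.
\item[(c)] For $y\in\Gamma_j$ with $j\geq2$, each of the poles $y/q$ and $1/y$ of $K(\cdot,y)$ lies inside $\Gamma_{j-1}$ or has modulus greater than $q^{-3/4}$.
\end{itemize}
Every small enough $\eps$ will do. Indeed, if $|y|=\eps^j$, then $|q^{\pm1}y|=q^{\pm1}\eps^j$ and $1/y$ is large. If $|y-1|=\eps^j$, then $q^{\pm1}y$ is close to $q^{\pm1}$, and $1/y$ is controlled by
\begin{equation}\label{eq:inverse}
\tau/2<|1/y-1|<2\tau\qquad\text{whenever }|y-1|=\tau<1/2.
\end{equation}

\begin{theorem}\label{thm:nested}
For all $\rho\in(0,1]$, $n\geq1$, $t\geq0$ and $\vec x\in\W$,
\begin{equation}\label{eq:nested}
\EE\Big[\prod_{i=1}^nQ_{x_i}(\eta(t))\Big]=\oint_{\Gamma_1}\frac{dz_1}{2\I\pi}\cdots\oint_{\Gamma_n}\frac{dz_n}{2\I\pi}\,\phi_{\vec x}(\vec z).
\end{equation}
\end{theorem}

The right-hand side is analytic in $\rho$, so it provides the analytic continuation expected in \cite{BC}.

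\subsubsection{Residue subspaces}

A \emph{line} is a sequence of distinct integers of the form
\begin{equation}\label{eq:line}
i_k\rp\cdots\rp i_1\rp r\lm j_1\lp\cdots\lp j_l,
\end{equation}
where $k,l\geq0$, $r<i_1<\dots<i_k$ and $r<j_1<\dots<j_l$. We call $r$ its \emph{root}. A \emph{diagram} on $\{1,\dots,m\}$ is a set of lines in which each of $1,\dots,m$ occurs exactly once. We write $\mathcal S_m$ for the set of these diagrams and $R(I)$ for the set of roots of a diagram $I$.

An arrow from $j$ to $i$ stands for the relation $z_j=qz_i$ if its sign is plus, and for $z_j=1/z_i$ if its sign is minus. On the line \eqref{eq:line}, these relations give
\[
z_{i_a}=q^az_r\quad(1\leq a\leq k),\qquad z_{j_a}=q^{a-1}/z_r\quad(1\leq a\leq l).
\]
To form $\Res{I}\phi_{\vec x}$, multiply $\phi_{\vec x}$ by $z_j-qz_i$ or $z_j-1/z_i$ for each arrow of $I$, and then impose the relations. For generic values of the root variables, the only denominators in \eqref{eq:phi} that vanish are those of the arrows. Hence $\Res{I}\phi_{\vec x}$ is an iterated residue at simple poles, and the residues can be taken in any order.

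For a partition $\lambda\vdash n$ with $\ell(\lambda)$ parts, $m_i$ of which equal $i$, let $S(\lambda)$ be the set of diagrams in $\mathcal S_n$ with an ordering of their lines such that the $i$th line has $\lambda_i$ entries. A diagram whose line lengths form $\lambda$ has $m_1!m_2!\cdots$ such orderings.

\subsubsection{The formula of Barraquand and Corwin}

\begin{theorem}[{\cite[Theorem 2.17]{BC}}]\label{thm:BC}
Let $\rho\in\big(\frac1{1+\sqrt q},1\big]$. For all $n\geq1$, $t\geq0$ and $\vec x\in\W$,
\begin{equation}\label{eq:BC}
\EE\Big[\prod_{i=1}^nQ_{x_i}(\eta(t))\Big]
=\sum_{\lambda\vdash n}\frac{(-1)^{n-\ell(\lambda)}}{m_1!m_2!\cdots}\sum_{I\in S(\lambda)}
\oint_{\mathcal C}\cdots\oint_{\mathcal C}\Res{I}\phi_{\vec x}(\vec z)\prod_{r\in R(I)}\frac{dz_r}{2\I\pi}.
\end{equation}
Poles of individual terms on the contours may be treated in either of two ways.
\begin{itemize}
\item[(i)] Add the terms with the same integration variables before integrating. Their sum has no pole on the contours.
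\item[(ii)] Integrate each $z_r$ over the circle $\mathcal C_r$ of radius $q^{-1/2}e^{r\delta}$, for a small $\delta>0$. No term has a pole on these contours.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:poles}
By Cauchy's theorem, (ii) does not change a term that is regular on the original contours. Thus \eqref{eq:BC} holds literally whenever all its terms are regular. In general a convention is needed, although none is stated in \cite{BC}. For the diagram $4\rp2\rp1\lm3$ we have $\vec z=(z,qz,1/z,q^2z)$. At $qz^2=1$, the three denominators $1-z_1z_2$, $qz_1-z_3$ and $qz_3-z_4$ vanish. The only vanishing numerators are $z_2-z_3$ and $1-qz_1^2$. This term therefore has poles at the points $\pm q^{-1/2}$ of $\mathcal C$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:nested}}

The two-body term factors as
\begin{equation}\label{eq:factor}
K(w,z)=b_{qw}(z)\,b_{1/w}(z),\qquad\text{where}\quad b_s(z)=\frac{1-sz}{1-z/s}.
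\end{equation}
Since $b_{1/s}=1/b_s$, this yields three identities:
\begin{align}
K(w,z)K(1/w,z)&=b_{qw}(z)\,b_{q/w}(z),\label{eq:fusion}\\
K\big(1/(qw),z\big)&=K(w,z),\label{eq:reflection}\\
b_s(z)K(s,z)&=b_{qs}(z).\label{eq:telescope}
\end{align}
They serve for the two-body condition, the boundary condition and the residue expansion, respectively. Let $u(t;\vec x)$ be the right-hand side of \eqref{eq:nested}, which is defined for all $\vec x\in\Z^n$. We check the conditions of Proposition \ref{prop:ODE}.

\subsubsection{Conditions (1) and (4)}

Both $\frac d{dt}$ and $\Delta$ multiply $\phi_{\vec x}$ by $\sum_j\mathcal E(z_j)$, which gives (1). The contours are compact and independent of $t$ and $\vec x$, and $\vec x$ enters only through $\prod_j\xi(z_j)^{x_j}$. This gives (4).

\subsubsection{Condition (2)}

Let $x_i=x\geq1$ and $x_{i+1}=x+1$. Write $z=z_i$ and $w=z_{i+1}$, and fix the other variables on their contours. The difference of the two sides of (2) is the integral of $\phi_{\vec x_{i+1}^-}$ multiplied by
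\[
\p+\q\xi(z)\xi(w)-(\p+\q)\xi(w)=\frac{(\p-\q)(w-qz)}{(1-qz)(1-qw)}.
\]
This cancels the pole of $K(z,w)$ at $w=qz$. Up to a factor independent of $z$ and $w$, the integrand becomes the antisymmetric function
\[
\Psi(z,w)=\frac{(z-w)(1-qzw)}{1-zw}\,g(z)g(w),\qquad
g(z)=\frac{f_x(z)}{1-qz}\prod_{k<i}K(z_k,z)\prod_{k>i+1}K(z,z_k).
\]
Put $\tau=\eps^i$ and $J(\sigma,\sigma')=\oint_{\Gamma(\sigma)}dz\oint_{\Gamma(\sigma')}dw\,\Psi(z,w)$. We must show that $J(\tau,\eps\tau)=0$. By (a)--(c), $g$ is holomorphic on the two closed annuli between $\Gamma(\eps\tau)$ and $\Gamma(2\tau)$. So the only pole of $\Psi$ that matters is $zw=1$.

Enlarge the $w$ contour from $\Gamma(\eps\tau)$ to $\Gamma(2\tau)$. By \eqref{eq:inverse}, the pole $w=1/z$ is crossed exactly when $z$ is on the circle $|z-1|=\tau$. The residue is $(1-q)(z^{-2}-1)g(z)g(1/z)$. It is holomorphic on the whole disc $|z-1|\leq\tau$, because each group of factors is:
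\begin{itemize}
\item The product $f_x(z)f_x(1/z)$ is regular at $1$. Indeed, $\xi(z)^x/(1-z)$ is regular there since $x\geq1$, and $\mathcal E(z)+\mathcal E(1/z)$ is regular there since $\frac1{1-z}+\frac1{1-1/z}=1$.
\item For $k<i$, the factors $K(z_k,z)$ and $K(z_k,1/z)$ have no pole in the disc, by (b).
\item For $k>i+1$, \eqref{eq:fusion} shows that $K(z,z_k)K(1/z,z_k)$ can be singular only when $z_k=qz^{\pm1}$. These two points lie in the annulus of (a), which $\Gamma_k$ avoids.
\end{itemize}
The residue thus integrates to zero, and $J(\tau,\eps\tau)=J(\tau,2\tau)$. Next shrink the $z$ contour to $\Gamma(\eps\tau)$, and then the $w$ contour to $\Gamma(\tau)$. By \eqref{eq:inverse}, no pole is crossed. Using antisymmetry, we get
\[
J(\tau,\eps\tau)=J(\eps\tau,\tau)=-J(\tau,\eps\tau),
\]
so $J(\tau,\eps\tau)=0$.

\subsubsection{Condition (3)}

Let $x_1=1$, write $z=z_1$, and fix the other variables. The difference of the two sides of (3) is the integral of $\phi_{\vec x_1^-}$ multiplied by
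\[
1-(1-\rho+\rho q)\xi(z)=\frac{(1-q)\big(\rho+(1-\rho)z\big)}{1-qz}.
\]
This cancels the pole at $-\rho/(1-\rho)$. Up to a factor independent of $z$, the integral in $z$ is
\[
\oint_{\Gamma_1}\frac{1-qz^2}{(1-z)(1-qz)}\,e^{t\mathcal E(z)}\prod_{k\geq2}K(z,z_k)\,\frac{dz}z.
\]
By (c), we may replace $\Gamma_1$ by $\mathcal C$. Under $z\mapsto1/(qz)$, the first fraction changes sign, while $\mathcal E$ and, by \eqref{eq:reflection}, the factors $K$ are unchanged. Writing $z=q^{-1/2}e^{\I\theta}$, we are integrating an odd function of $\theta$ over $[-\pi,\pi]$. The integral is zero.

\subsubsection{Condition (5)}

Let $t=0$. Since $x_n\geq1$, the function $f_{x_n}$ is regular at $1$. By (a) and (b), the only singularity in $z_n$ inside $\Gamma_n$ is the simple pole at $0$. As $F_{x_n}(0)=K(z_i,0)=1$, the residue is $\phi_{(x_1,\dots,x_{n-1})}$. Repeating this for $z_{n-1},\dots,z_1$ gives $u(0;\vec x)=1$.

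\subsubsection{Conclusion}

All five conditions hold, so Proposition \ref{prop:ODE} gives \eqref{eq:nested}. \qed

\section{Residue expansion}

In this section we deduce Theorem \ref{thm:BC} from Theorem \ref{thm:nested}. The hypothesis on $\rho$ means that $\rho/(1-\rho)>q^{-1/2}$, with the convention $1/0=\infty$. Hence $f_x$ is holomorphic on
\[
U=\{0<|z|<1\}\qquad\text{and on}\qquad A=\Big\{1<|z|<\min\Big(q^{-3/4},\frac\rho{1-\rho}\Big)\Big\},
\]
and $A$ contains $\mathcal C$. Take $\delta>0$ so small that $A$ also contains $\mathcal C_1,\dots,\mathcal C_n$. In particular, $e^{n\delta}<q^{-1/4}$.

\subsection{Enlarging the contours}

The \emph{tips} of the line \eqref{eq:line} are the two numbers $q^{k+1}z_r$ and $q^l/z_r$. They are the values that the variable of a new entry would take if it were attached to the left or right end of the line.

The largest entry of a diagram is either alone on its line or at an end of a longer line. So every diagram in $\mathcal S_m$ arises exactly once from a diagram in $\mathcal S_{m-1}$ by one of two moves:
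\begin{itemize}
\item Make $m$ a new root. This creates the two tips $qz_m$ and $1/z_m$.
\item Attach $m$ at a tip $s_a$. This sets $z_m=s_a$ and replaces that tip by $qs_a$.
\end{itemize}
For a list $s=(s_1,\dots,s_d)$, put $B_s(z)=\prod_ab_{s_a}(z)$. If $s$ is the list of tips of $I\in\mathcal S_m$, then under the relations of $I$,
\begin{equation}\label{eq:tips}
\prod_{i=1}^mK(z_i,z)=B_s(z).
\end{equation}
This follows by induction on $m$, using \eqref{eq:factor} for the first move and \eqref{eq:telescope} for the second.

When $z_r\in\mathcal C_r$, the tips of \eqref{eq:line} have moduli $q^{k+1/2}e^{r\delta}$ and $q^{l+1/2}e^{-r\delta}$. So when all root variables are on their circles, the tips of a diagram are distinct and lie in the annulus of (a).

\begin{proposition}\label{prop:expansion}
For each $0\leq m\leq n$, the right-hand side of \eqref{eq:nested} equals
\begin{equation}\label{eq:expansion}
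\sum_{I\in\mathcal S_m}(-1)^{m-|R(I)|}\oint\cdots\oint\Res{I}\phi_{\vec x}(\vec z)\prod_{r\in R(I)}\frac{dz_r}{2\I\pi}\prod_{j>m}\frac{dz_j}{2\I\pi},
\end{equation}
where $z_r$ runs over $\mathcal C_r$ and $z_j$ over $\Gamma_j$. Every integrand is regular on its contours.
\end{proposition}

\begin{proof}
For $m=0$ there is only the empty diagram, and there is nothing to prove. Assume the statement for $m-1$, and let $I\in\mathcal S_{m-1}$ have tips $s$. By \eqref{eq:tips}, $\Res{I}\phi_{\vec x}$ depends on $z_m$ only through the factor
\[
B_s(z_m)\,f_{x_m}(z_m)\prod_{j>m}K(z_m,z_j).
\]
Enlarge $\Gamma_m$ to $\mathcal C_m$. The function $f_{x_m}$ has no singularity between these contours, and by (c) neither do the factors $K$. The poles of $B_s$ are the tips, which are simple poles and are all crossed. Hence
\[
\oint_{\Gamma_m}\frac{dz_m}{2\I\pi}=\oint_{\mathcal C_m}\frac{dz_m}{2\I\pi}-\sum_a\Res{z_m=s_a}.
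\]
The integral on the right corresponds to the first move and the residues to the second. We obtain each term of \eqref{eq:expansion} exactly once, with the stated sign. The new integrands are regular on their contours because the tips are distinct and avoid all the contours.
\end{proof}

\subsection{Cancellation of the poles on the contours}

For $1\in R\subseteq\{1,\dots,n\}$, let $\Phi_R$ be the sum of $\Res{I}\phi_{\vec x}$ over the diagrams $I\in\mathcal S_n$ with $R(I)=R$. The next lemma is needed only for reading (i). Its proof is the classical argument showing that Macdonald's difference operators preserve symmetric polynomials \cite[Section VI.3]{Mac}.

\begin{lemma}\label{lem:regular}
The function $\Phi_R$ of the variables $(z_r)_{r\in R}$ is holomorphic on $A^R$.
\end{lemma}

\begin{proof}
Set $G_{n+1}=1$. For $m=n,\dots,1$, define a function $G_m$ of $s=(s_1,\dots,s_d)$, where $d=2|R\cap\{1,\dots,m-1\}|$, and of the variables $z_r$ with $r\in R$ and $r\geq m$, by
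\[
G_m(s)=\begin{cases}
f_{x_m}(z_m)\,B_s(z_m)\,G_{m+1}(s,qz_m,1/z_m)&\text{if }m\in R,\\[4pt]
\displaystyle\sum_{a=1}^df_{x_m}(s_a)\Big(\Res{z=s_a}B_s(z)\Big)G_{m+1}(s_1,\dots,qs_a,\dots,s_d)&\text{if }m\notin R.
\end{cases}
\]
Write $\phi_{\vec x}$ as the product over $m$ of $f_{x_m}(z_m)\prod_{i<m}K(z_i,z_m)$. By \eqref{eq:tips}, the two cases above are the contributions of the $m$th factor under the two moves. Hence $\Phi_R=G_1$.

We show by downward induction that $G_m$ is symmetric in $s$ and holomorphic for $s\in U^d$ and $z_r\in A$. If $m\in R$ this is clear, since $qz_m$ and $1/z_m$ belong to $U$ while $z_m$ does not. If $m\notin R$, then $G_m$ is again symmetric, and
\begin{equation}\label{eq:resB}
\Res{z=s_a}B_s(z)=-s_a(1-s_a^2)\prod_{c\neq a}\frac{s_c(1-s_as_c)}{s_c-s_a}.
\end{equation}
So $G_m(s)\prod_{a<c}(s_a-s_c)$ is holomorphic and antisymmetric in $s$. It vanishes on every hyperplane $s_a=s_c$, and therefore $G_m$ is holomorphic.
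\end{proof}

\subsection{Proof of Theorem \ref{thm:BC}}

The weight $1/(m_1!m_2!\cdots)$ in \eqref{eq:BC} compensates for the orderings of the lines, and $\ell(\lambda)=|R(I)|$. Thus \eqref{eq:expansion} with $m=n$ is the right-hand side of \eqref{eq:BC} under reading (ii). By Theorem \ref{thm:nested} and Proposition \ref{prop:expansion}, it equals the left-hand side. Now group the terms according to $R(I)$. By Lemma \ref{lem:regular}, each $\mathcal C_r$ can be moved back to $\mathcal C$, which gives
\[
\EE\Big[\prod_{i=1}^nQ_{x_i}(\eta(t))\Big]=\sum_{1\in R\subseteq\{1,\dots,n\}}(-1)^{n-|R|}\oint_{\mathcal C}\cdots\oint_{\mathcal C}\Phi_R\prod_{r\in R}\frac{dz_r}{2\I\pi}.
\]
This is reading (i). \qed

\begin{remark}
For $n=1$, the formula reads $\EE[q^{N_x(t)}]=\oint_{\mathcal C}\frac{dz}{2\I\pi}F_x(z)/z$. For $n=2$, applying \eqref{eq:resB} to $s=(qz,1/z)$ gives
\begin{multline*}
\EE\big[q^{N_{x_1}(t)+N_{x_2}(t)}\big]=\oint_{\mathcal C}\frac{dz_1}{2\I\pi}\oint_{\mathcal C}\frac{dz_2}{2\I\pi}\,\phi_{\vec x}(z_1,z_2)
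+(1-q)\oint_{\mathcal C}\frac{dz}{2\I\pi}\frac{1-q^2z^2}{1-qz^2}\frac{F_{x_1}(z)F_{x_2}(qz)}{z}\\
+q(1-q)\oint_{\mathcal C}\frac{dz}{2\I\pi}\frac{1-z^2}{1-qz^2}\frac{F_{x_1}(z)F_{x_2}(1/z)}{z}.
\end{multline*}
In the corresponding display of \cite[Theorem 2.17]{BC}, a factor $q$ is missing from each of the two single integrals. The general formula is not affected by this misprint.
\end{remark}

\end{document}
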